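\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{df}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Est}{\mathcal{E}_{\mathrm{st}}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\op}{\mathrm{op}}
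\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Nat}{\operatorname{Nat}_0}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname*{colim}}

\title{Stable $E_\infty$ multiplications for Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the stable cup-$i$ products of Cantero Mor\'an to a natural action of the whole stable Barratt--Eccles operad on the integral cochains of any ordered augmented semi-simplicial object in the Burnside category. For finite objects, this action determines the homotopy type of the realisation spectrum. In particular, the Khovanov complex itself carries multilinear operations that form a complete invariant of the Lipshitz--Sarkar spectrum.
\end{abstract}
\maketitle

\section{Introduction}

Lipshitz and Sarkar \cite{LS} showed that the Khovanov complex of a link diagram $D$ in quantum grading $j$ is the cellular cochain complex of a spectrum $\cX^j(D)$ whose homotopy type is a link invariant. In \cite{LS2} they computed its second Steenrod square. With Lawson \cite{LLS,LLS2}, they then rebuilt this spectrum from a finite piece of data, a functor $\cF_D^j$ from a cube to the Burnside category, and asked how to read cohomology operations from that functor.

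Cantero Mor\'an \cite{CM} turned $\cF_D^j$ into an augmented semi-simplicial object in the Burnside category. On the mod $2$ cochains of every ordered object of this kind he constructed natural products $\smile_i$, $i\in\bZ$, with
\begin{equation}\label{eq:cup}
d(\alpha\smile_i\beta)=d\alpha\smile_i\beta+\alpha\smile_i d\beta+\alpha\smile_{i-1}\beta+\beta\smile_{i-1}\alpha .
\end{equation}
Rajapakse \cite{R} proved that the resulting second square is that of Lipshitz and Sarkar. Cantero Mor\'an and Medina-Mardones \cite{CMM} constructed analogous operations at odd primes for augmented simplicial sets.

Steenrod operations record only part of a homotopy type. In this paper we complete the products $\smile_i$ to a structure, on the same complex, that records all of it.

\subsection*{$E_\infty$ multiplications}
For a simplicial set, the cup-$i$ products are the binary part of an action of an $E_\infty$ operad on the integral cochains. Explicit actions are due to McClure and Smith \cite{MS} and to Berger and Fresse \cite{BF}. The latter use the Barratt--Eccles operad $\cE$. Mandell \cite{M1,M2} proved that such an action determines the homotopy type of a nilpotent space of finite type.

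\subsection*{Stable $E_\infty$ multiplications}
Write $A[-k]$ for the cochain complex $A$ with its degrees raised by $k$. If $A$ is an $\cE$-algebra, so is $A[-1]$. Iterating this construction leads to the \emph{stable Barratt--Eccles operad} $\Est$ of Gill \cite{G}. Its binary part has one generator $\vartheta_i$ in each degree $i\in\bZ$, and modulo $2$ these satisfy \eqref{eq:cup}. An action of $\Est$ on $A$ has \emph{level $k$} if it comes from an $\cE$-algebra structure on $A[-k]$.

\begin{atheorem}\label{thm:A}
Let $X$ be an ordered augmented semi-simplicial object in the Burnside category and let $R$ be a commutative ring. Then $C^*(X;R)$ is an $\Est$-algebra, with the following properties.
\begin{enumerate}
\item Free order-preserving maps induce maps of algebras.
\item If $R=\bF_2$, then $\vartheta_i$ acts as the product $\smile_i$ of \cite{CM}.
\item If all the spans of $X$ are free, for instance if $X$ is a semi-simplicial set, then the action is that of Berger and Fresse on the cochains of the suspension $\Sigma X$.
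\item If $X$ has dimension at most $n$, then the action has level $2^{n+2}$.
\end{enumerate}
The operations are given by universal formulas with integer coefficients, and each coefficient is computed by a finite algorithm.
\end{atheorem}

All the operad relations hold strictly. The coefficients are obtained by recursion: we have no closed expression for them like the one in \cite{CM} for the binary operations modulo $2$. We do not claim that the level in (4) is optimal.

Two algebras $A,A'$ of finite level are \emph{stably quasi-isomorphic} if, for some $k$, the $\cE$-algebras $A[-k]$ and $A'[-k]$ are joined by a zig-zag of quasi-isomorphisms. This is the relation of equivalence in a stable $\infty$-category $\cA_R$, defined in Section~\ref{sec:real}. That category also receives the cochain functor $\mathbf N^*(-;R)$ of finite spectra. Write $|X|$ for the realisation spectrum of $X$.

\begin{atheorem}\label{thm:B}
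Let $X$ and $Y$ be as in Theorem~\ref{thm:A}, with finitely many simplices.
\begin{enumerate}
\item There is a natural equivalence $C^*(X;R)\simeq\mathbf N^*(|X|;R)$ in $\cA_R$.
\item The spectra $|X|$ and $|Y|$ are homotopy equivalent if and only if $C^*(X;\bZ)$ and $C^*(Y;\bZ)$ are stably quasi-isomorphic.
\item For every prime $p$, the group of homotopy classes of maps from $C^*(Y;\Fbar)$ to $C^*(X;\Fbar)$ in $\cA_{\Fbar}$ is the $p$-completion of $[\,|X|,|Y|\,]$.
\end{enumerate}
\end{atheorem}

\begin{acorollary}\label{cor:C}
The integral Khovanov complex of a link diagram $D$ in quantum grading $j$ is an $\Est$-algebra of finite level, equivalent to $\mathbf N^*(\cX^j(D);\bZ)$. Its stable quasi-isomorphism class is a link invariant. Two such algebras are stably quasi-isomorphic if and only if the corresponding Khovanov spectra are homotopy equivalent.
\end{acorollary}

Homotopy transfer from a cell structure on $|X|$ would give an action only up to homotopy, and it would depend on choices made for each $X$. The method of acyclic models does not apply either, because the complex spanned by the faces of a simplex of $X$ need not be acyclic. Instead, we place parallel faces in disjoint cells of a subdivided sphere. This is a cochain version of the box maps of \cite{LLS}, and the order makes it natural. We then remove the subdivision by an induction in the style of Kadeishvili \cite{K}. One more suspension makes the result strict, by a leading-term argument of the kind used for operadic Gr\"obner bases \cite{DK}. Parts (2) and (3) of Theorem~\ref{thm:B} follow from part (1) and Mandell's theorems. For the cochains of spectra, a $p$-adic stable version of Mandell's theory was developed in \cite{G}.

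\subsection*{Outline of the paper}
Section~\ref{sec:obj} describes the objects and their local models. Section~\ref{sec:op} recalls the operads and states the inductive form of Theorem~\ref{thm:A}, which is proved in Section~\ref{sec:proof}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:real} and Corollary~\ref{cor:C} in Section~\ref{sec:kh}. Section~\ref{sec:ex} contains examples, one of which shows that no bounded set of arities suffices in Theorem~\ref{thm:B}.

\section{Semi-simplicial objects in the Burnside category and their patterns}\label{sec:obj}

\subsection{Objects and morphisms}
Let $[n]=\{0,\dots,n\}$ for $n\ge-1$. We write the definition in \cite[\S2]{CM} one simplex at a time. An augmented semi-simplicial object $X$ in the Burnside category has a set $X_n$ of $n$-simplices for each $n\geq -1$. For $x\in X_n$ and $U\subset[n]$ it has a finite set $L_x(U)$ of \emph{faces}, the fibre over $x$ of the span $\partial^n_U$, and each face $s$ has a target $t(s)\in X_{n-|U|}$. The set $L_x(\emptyset)$ has one element, with target $x$. For disjoint $U,V$ there are associative, unital, target-preserving bijections
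\begin{equation}\label{eq:mu}
L_x(U\cup V)\cong\coprod_{s\in L_x(U)}L_{t(s)}(\psi_UV),
\end{equation}
where $\psi_U\colon[n]\smallsetminus U\to[n-|U|]$ is the increasing bijection. An \emph{order} on $X$ gives a total order on every $L_x(U)$. From now on, \emph{object} means an ordered object of this kind. The complex $C^*(X;R)$ is dual to the chain complex with $dx=\sum_u(-1)^u\sum_{s\in L_x(\{u\})}t(s)$. We omit $R$ when it is $\bZ$.

A \emph{morphism} is a free order-preserving map. It consists of partially defined functions $f\colon X_n\to Y_n$ and order-preserving bijections
\[
\{s\in L_x(U)\mid f(t(s))\text{ is defined}\}\longrightarrow L_{f(x)}(U),
\]
compatible with targets and with \eqref{eq:mu}. The right-hand side is understood to be empty if $f(x)$ is undefined. The order must be preserved also between faces with different targets. The wording in \cite[\S6.1]{CM} asks for less, but Example~\ref{ex:order} shows that this condition is needed already for the products $\smile_i$.

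A \emph{subobject} $X'\subset X$ is a set of simplices closed under taking targets of faces. Deleting these simplices, and all faces with target among them, gives the quotient $X/X'$. Both $X'\to X$ and $X\to X/X'$ are morphisms.

An object is \emph{thin} if every $L_x(U)$ has at most one element, that is, if all its spans are free. Thin objects are augmented semi-simplicial pointed sets. For thin $X$, let $\Sigma X$ be the pointed simplicial set whose nondegenerate $(n+1)$-simplices away from the base point are the elements of $X_n$, with $d_0=*$ and $d_{u+1}=\partial_u$. It realises the mapping cone of the augmentation. Writing $N^*$ for reduced normalised cochains, we have $N^*(\Sigma X)\cong C^*(X)[-1]$.

\subsection{Patterns}
\begin{df}
An \emph{$n$-pattern} is a presheaf $L$ of finite sets on the poset of subsets of $[n]$, with $L(\emptyset)=\{o\}$, together with a total order on each fibre of each restriction map $L(V)\to L(U)$, $s\mapsto s|_U$. An \emph{embedding} is an injective map of presheaves that preserves these orders. A pattern is \emph{thin} if every $L(U)$ has at most one element.
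\end{df}

Each $L(U)$ is ordered, being a fibre over $o$, so patterns have no nontrivial automorphisms. A set of elements \emph{generates} the subpattern formed by $o$ and their restrictions. By \eqref{eq:mu}, $L_x$ is a pattern for every simplex $x$.

An $n$-pattern $L$ defines an object $P(L)$. Its simplices of dimension $n-|U|$ are the elements of the sets $L(U)$. The faces of $s$ are the elements that restrict to $s$, each being its own target. Put $\partial P(L)=P(L)\smallsetminus\{o\}$. The partial inverse of an embedding $L'\to L$ is a morphism $P(L)\to P(L')$. Thus $C^*(P(L))$ is covariant in $L$. It has a basis $\{s^*\}_{s\in L}$ preserved by embeddings, and $ds^*$ is a signed sum of restrictions of $s$.

The target function of $X$ gives an everywhere defined morphism $\chi_x\colon P(L_x)\to X$.

\begin{lemma}\label{lem:maps}
Let $L$ be an $n$-pattern. Every nonzero morphism $f\colon P(L)\to X$ is the composite of $\chi_x$ with the morphism induced by an embedding $L_x\to L$, for a unique $x\in X_n$ and a unique embedding.
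\end{lemma}
\begin{proof}
If $f(o)$ is undefined, then $f$ is undefined on every face of $o$, so $f=0$. Otherwise put $x=f(o)$. The bijections at $o$ identify the domain of $f$ with $L_x$. By \eqref{eq:mu}, this identification respects restrictions and determines the bijections at all other simplices. Those bijections preserve order exactly when $L_x\to L$ is an embedding.
\end{proof}

Our operads have no operations of arity zero, so zero maps are maps of algebras.

\begin{lemma}\label{lem:glue}
Suppose that an operad acts naturally on $C^*(X;R)[-k]$ for objects of dimension less than $n$. Suppose that it also acts on $C^*(P(L);R)[-k]$ for $n$-patterns $L$, naturally for embeddings and compatibly with restriction to $\partial P(L)$. Then these actions extend uniquely to a natural action for objects of dimension at most $n$.
\end{lemma}
\begin{proof}
Let $X'$ be the $(n-1)$-skeleton of $X$. Then $C^*(X;R)$ is the pullback of
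\[
C^*(X';R)\longrightarrow\prod_{x\in X_n}C^*(\partial P(L_x);R)\longleftarrow\prod_{x\in X_n}C^*(P(L_x);R).
\]
After shifting, both arrows are maps of algebras, and this defines the action. For $f\colon X\to Y$, the composite of $f^*$ with the projection to $C^*(X';R)$ is a map of algebras by hypothesis. The composites $\chi_x^*f^*$ are maps of algebras by Lemma~\ref{lem:maps}.
\end{proof}

\section{Stable $E_\infty$ multiplications}\label{sec:op}

\subsection{The Barratt--Eccles operad}
The following facts are from \cite{BF}. Operads are graded homologically, so an operation of degree $d$ lowers cochain degree by $d$. For a nonempty finite set $I$, the complex $\cE(I)$ has as basis in degree $d$ the sequences $w=(w_0,\dots,w_d)$ of total orders on $I$ with $w_{j-1}\ne w_j$. The differential is the alternating sum of deletions. The composite $u\circ_iv$ is the signed sum, over all lattice paths $(a_j,b_j)_j$, of the sequences $(u_{a_j}\circ_iv_{b_j})_j$, where $\circ_i$ substitutes one order in another.

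The complex $N^*(M)$ is an $\cE$-algebra, naturally in the pointed simplicial set $M$. The Alexander--Whitney diagonal $\theta\mapsto\sum\theta'\otimes\theta''$ makes tensor products of $\cE$-algebras into $\cE$-algebras, associatively. We identify $A[-1]$ with $N^*(S^1)\otimes A$, and write $\Omega A$ for this $\cE$-algebra when $A$ is one.

For an operad $\cP$, let $\sS\cP$ be the aritywise tensor product of the endomorphism operad of $N^*(S^1)$ with $\cP$. An action of $\cP$ on $A$ is the same as an action of $\sS\cP$ on $A[-1]$. The functor $\Omega$ is restriction along the suspension morphism $\sigma\colon\cE\to\sS\cE$. By \cite[\S3.2]{BF}, in arity $r$ we have
\begin{equation}\label{eq:sigma}
\sigma(w_0,\dots,w_d)=\pm(w_{r-1},\dots,w_d)
\end{equation}
if $d\ge r-1$ and the minima of $w_0,\dots,w_{r-1}$ are distinct, and $\sigma(w)=0$ otherwise. Following \cite{G}, define
\[
\Est=\lim\bigl(\cdots\to\sS^{-2}\cE\to\sS^{-1}\cE\to\cE\bigr).
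\]
The maps in this tower are surjective. An action has level $k$ if it factors through $\sS^{-k}\cE$. For thin $X$, the \emph{standard action} on $C^*(X)$ is the action of level $1$ given by $N^*(\Sigma X)$.

\subsection{Binary operations}
The complex $\cE(2)$ is free over $\Sigma_2$ on the elements $\theta_d=(12,21,12,\dots)$, $d\geq0$. By \eqref{eq:sigma}, $\Est(2)$ is free on elements $\vartheta_i$, $i\in\bZ$, where $\vartheta_i$ projects to $\pm\theta_{i+k}$ for odd $k\ge-i$. Its quotient $\sS^{-k}\cE(2)$ is obtained by killing the degrees below $-k$. Hence, modulo $2$, an action of $\Est(2)$ is a family of products satisfying \eqref{eq:cup}.

We use three facts about the products of \cite[\S3]{CM}. First, they satisfy \eqref{eq:cup}. Second, $(\alpha\smile_i\beta)(x)$ is a sum of terms $\alpha(t(s))\beta(t(s'))$ with $s,s'\in L_x$, and the coefficient of such a term is defined by equalities and comparisons between restrictions of $s$ and $s'$. It therefore depends only on $i$ and on the marked pattern generated by $s,s'$, so the products are natural. Third, on a thin object,
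\begin{equation}\label{eq:thin}
(\alpha\smile_i\beta)(x)=\sum_{U=\{u_1<\dots<u_{n-i}\}\subset[n]}\alpha(\partial_{U^-}x)\,\beta(\partial_{U^+}x),\qquad x\in X_n,
\end{equation}
where $U^-=\{u_j\mid u_j+j\text{ is odd}\}$ and $U^+=U\smallsetminus U^-$.

\begin{lemma}\label{lem:thin}
In the standard action modulo $2$, the element $\vartheta_i$ acts by \eqref{eq:thin}.
\end{lemma}
\begin{proof}
Both operations vanish if $i<-1$. Otherwise $\vartheta_i$ acts as $\theta_{i+1}$ on $\Sigma X$. This operation cuts $[n+1]$ at $i+2$ distinct points and assigns the resulting intervals alternately to $\alpha$ and $\beta$. Since $d_0=*$, only terms whose first cut is $0$ survive. After renumbering, the other cuts form the complement of a subset $U\subset[n]$ of size $n-i$. The vertex $u_j$ is preceded by $u_j-j+1$ of these cuts. It is omitted from the argument of $\alpha$ exactly when this number is even.
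\end{proof}

\subsection{The action}
\begin{theorem}\label{thm:main}
For each $n\ge-1$ there is a natural action of $\Est$ of level $2^{n+2}$ on the integral cochains of objects of dimension at most $n$. Each of these actions extends the previous one and is standard on thin objects, and in each of them $\vartheta_i$ reduces modulo $2$ to $\smile_i$.
\end{theorem}

Tensoring the algebras $C^*(P(L))$ with $R$ and applying Lemma~\ref{lem:glue} gives the same statement over $R$. The cochains of an arbitrary object are the inverse limit of those of its skeleta, so (1)--(4) of Theorem~\ref{thm:A} follow. Naturality for $\chi_x$ gives the universal formula
\begin{equation}\label{eq:formula}
\theta(\alpha_1,\dots,\alpha_r)(x)=\sum_{s_1,\dots,s_r\in L_x}\kappa_\theta(s_1,\dots,s_r)\,\alpha_1(t(s_1))\cdots\alpha_r(t(s_r)).
\end{equation}
Here $\kappa_\theta(s_1,\dots,s_r)=\theta(s_1^*,\dots,s_r^*)(o)\in\bZ$ depends only on $\theta$ and on the marked pattern generated by the $s_i$. Its computation is discussed in Section~\ref{ss:end}.

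\section{Proof}\label{sec:proof}

Let $\cC$ be the bar construction of the operad $\cE$, and let $\cW$ be the cobar construction of $\cC$. The counit $\cW\to\cE$ is a surjective quasi-isomorphism \cite[\S3]{F1}, and it is an isomorphism in arity $2$. We first show that an action of $\cW$ becomes an action of $\cE$ after one shift. Then we construct actions of $\cW$.

\subsection{Strictification}
Call a basis element $w\in\cE(I)$ \emph{mixing} if every two elements of $I$ appear in both relative orders in $w$. A face of a non-mixing sequence is non-mixing. A term of $u\circ_iv$ is mixing if and only if $u$ and $v$ are. So the non-mixing sequences span a differential ideal $J$. If $w$ is not mixing, some element is never the minimum. Hence $\sigma(J)=0$ by \eqref{eq:sigma}.

\begin{lemma}\label{lem:free}
As a graded operad, $\cE/J$ is free on a set of generators of arity at least $2$ on which the symmetric groups act freely.
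\end{lemma}
\begin{proof}
\emph{Blocks.} Let $w\in\cE(I)$ be mixing. A nonempty set $B\subset I$ is a \emph{block} if it is an interval in every $w_j$, and no step $w_{j-1}\to w_j$ changes both the order on $B$ and the induced order on $I/B$. Call $w$ \emph{prime} if $|I|\geq2$ and its only blocks are $I$ and the singletons.

Two blocks $B,B'$ are nested or disjoint. Otherwise choose $a\in B\smallsetminus B'$, $b\in B\cap B'$ and $a'\in B'\smallsetminus B$. Then $b$ lies between $a$ and $a'$ in every $w_j$. Some step exchanges $b$ and $a'$, so it also exchanges $a$ and $b$. This contradicts the definition of the block $B'$.

The blocks therefore form a rooted tree $\Gamma$ with leaves $I$, whose vertices are the blocks with at least two elements. Each $w_j$ amounts to an order on the children of every vertex. Each step changes exactly one of these orders: if it changed those at $B$ and at $B'\not\subset B$, it would change the orders on both $B$ and $I/B$. Deleting repetitions, we obtain a mixing sequence $p_B$ on the children of each vertex $B$. We also obtain a word that lists the vertex changed at each step, in which $B$ occurs $\deg p_B$ times. A union of children of $B$ is a block of $w$ exactly when those children form a block of $p_B$. So every $p_B$ is prime.

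Conversely, a tree with prime labels and a word with these multiplicities define a mixing sequence. The vertices are blocks. Any further block would be nested in or disjoint from each vertex, or would contain it, so it would be a nontrivial union of children of one vertex. Primality excludes this. Thus the basis of $\cE/J$ is in bijection with the trees with prime labels and a word. In these terms, composition grafts the trees and takes a signed sum of all shuffles of the words.

\emph{Leading terms.} The order $w_0$ makes $\Gamma$ planar. Order its vertices by depth-first search from the root. On a connected subtree this restricts to the order defined in the same way. Order words lexicographically.

Cut a word before each letter that is strictly greater than all earlier letters, and call the pieces \emph{runs}. Each run begins with its greatest letter, and the first letters of the runs increase strictly. Given words on disjoint alphabets, their least shuffle is obtained by always taking the smallest available letter. Once a run is begun, this rule finishes it. So the least shuffle lists all the runs in increasing order of their first letters, and these are its own runs.

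Call an internal edge of $\Gamma$ \emph{loose} if no run has letters on both sides of it. Take as generators the mixing sequences of arity at least $2$ without loose edges. In the least term of a composite of generators along a tree, the loose edges are exactly the grafting edges.

Conversely, cut all the loose edges of any $w$. Every run then lies in one component. An uncut edge is crossed by some run, which lies in the component of that edge. So each component, with its runs, is a generator, and $w$ is the least term of their composite. Taking least terms is therefore a bijection from the tree monomials in the generators to the basis of $\cE/J$. The least terms have coefficient $\pm1$, and each labelled tree carries finitely many words. By triangularity, the monomials form a basis. Finally, the symmetric groups act freely because they act freely on $w_0$.
\end{proof}

\begin{proposition}\label{prop:strict}
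There is a map of operads $\tau\colon\cE\to\sS\cW$ that lifts $\sigma$. Hence $A\mapsto A[-1]$ is a functor from $\cW$-algebras to $\cE$-algebras, and it restricts to $\Omega$ on $\cE$-algebras.
\end{proposition}
\begin{proof}
Define $\tau$ on orbit representatives of the generators of $\cE/J$, by induction on arity and then on degree. At a generator $g$, the cycle $\tau(dg)$ is already defined. Choose a lift $y$ of $\sigma(g)$. Then $\tau(dg)-dy$ is a cycle in the acyclic kernel of $\sS\cW\to\sS\cE$, so it equals $dz$ for some $z$ in that kernel. Put $\tau(g)=y+z$.
\end{proof}

\subsection{Homotopy algebras}\label{ss:obs}
Each $\cC(r)$ is a bounded below complex of finitely generated free $\bZ[\Sigma_r]$-modules. In particular, $\Hom_{\Sigma_r}(\cC(r),-)$ preserves quasi-isomorphisms. We use the following description from \cite[\S4]{F2}, which is valid over any ring.

A $\cW$-algebra structure on a complex $A$ is a square-zero differential $Q$ on the cofree coalgebra $\bigoplus_r\cC(r)\otimes_{\Sigma_r}A^{\otimes r}$. It is the sum of the internal differential and a coderivation with components $Q_r\colon\cC(r)\otimes_{\Sigma_r}A^{\otimes r}\to A$, $r\ge2$. An \emph{$\infty$-morphism} is a map $F$ of these differential coalgebras, and it is determined by its components $F_r$, $r\ge1$. Maps of $\cW$-algebras are those with $F_r=0$ for $r\geq2$.

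Let $(Z,Q^Z)$ be a $\cW$-algebra and let $f\colon Z\to A$ be a chain map. Put $F_1=f$ and choose arbitrary components $Q_j,F_j$ for $2\le j\le r$. Let $a_j$ and $b_j$ be the components of the errors $a=Q^2$ and $b=FQ^Z-QF$. Writing $\partial$ for the differential of a Hom complex, put
\[
\mathsf D(q,g)=(\partial q,\,-\partial g-q\circ f^{\otimes r}).
\]
Up to a shift, this is the differential of the mapping cone of precomposition with $f^{\otimes r}$.

\begin{lemma}\label{lem:obs}
If $a_j=b_j=0$ for $j<r$, then $\mathsf D(a_r,b_r)=0$. Adding $(q,g)$ to $(Q_r,F_r)$ adds $\mathsf D(q,g)$ to $(a_r,b_r)$.
\end{lemma}
\begin{proof}
The map $a$ is a coderivation and $b$ is a coderivation along $F$. So they vanish in arities below $r$, and in arity $r$ they take values in $A$. The first claim is the arity $r$ part of the identities $Qa=aQ$ and $Qb+bQ^Z=-aF$. For the second, the terms involving $Q_r$ or $F_r$ are $\partial Q_r$ in $a_r$ and $-\partial F_r-Q_r\circ f^{\otimes r}$ in $b_r$.
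\end{proof}

\subsection{Subdivided spheres}
We prove Theorem~\ref{thm:main} by induction on $n$. For $n=-1$ all objects are thin, and we take the standard action. Let $n\geq0$, assume the theorem for $n-1$, and put
\[
k=2^{n+1},\qquad c=2^{n+1}-1.
\]
In the rest of this section all patterns are $n$-patterns, and naturality in $L$ refers to embeddings.

For an ordered set $G=\{g_1<\dots<g_m\}$, take a directed path with edges $e_0,e_{g_1},\dots,e_{g_m}$. Identify its two ends to a base point, obtaining a simplicial circle $S_G$. An inclusion $G'\subset G$ gives a map $S_G\to S_{G'}$ that collapses the missing edges. So the $\cE$-algebra $N^*(S_G)$ is covariant in $G$, and it contains $N^*(S_\emptyset)=N^*(S^1)=\bZ e_0^*$.

Let $h_g$ be the indicator function of the vertices that lie after $e_0$ and before $e_g$. The elements $e_0^*,e_g^*,h_g$ form a basis preserved by inclusions, and $dh_g=\pm(e_0^*-e_g^*)$. Thus $e_g^*\mapsto e_0^*$, $h_g\mapsto0$ defines a natural chain retraction $\int$ onto $N^*(S^1)$, whose kernel is naturally contractible. Each $\bZ e_g^*$ is an ideal, being the kernel of restriction to a simplicial subset.

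For a pattern $L$, fix an order of the $c$ nonempty subsets of $[n]$, the same for all $L$, and put
\[
T(L)=\bigotimes_{\emptyset\ne W\subset[n]}N^*(S_{L(W)}),\qquad T_0=N^*(S^1)^{\otimes c}.
\]
Then $T_0$ is a subalgebra of $T(L)$. The tensor product $\int\colon T(L)\to T_0$ is a natural chain retraction with naturally contractible kernel.

\begin{lemma}\label{lem:int}
Let $B$ range over the $\cE$-algebras that are finitely generated as abelian groups. There is an $\infty$-morphism $\Theta$ from $T(L)\otimes B$ to $T_0\otimes B$, natural in $L$ and $B$, with $\Theta_1=\int\otimes\,1$.
\end{lemma}
\begin{proof}
We construct the components $\Theta_r$, $r\ge2$, inductively and require them to vanish on $(T_0\otimes B)^{\otimes r}$. First take $\Theta_r=0$. Since $T_0\otimes B$ is a subalgebra on which $\Theta$ is the identity, the error $b_r$ vanishes there too. By Lemma~\ref{lem:obs}, it is a cycle in $\Hom_{\Sigma_r}(\cC(r),H)$, where $H$ is the complex of natural graded maps
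\[
(T(L)\otimes B)^{\otimes r}/(T_0\otimes B)^{\otimes r}\longrightarrow T_0\otimes B.
\]
The source is naturally contractible, so $H$ is contractible. Hence $b_r=\partial g$ for some $g$, and we take $\Theta_r=g$.
\end{proof}

\subsection{The algebra of a pattern}
Put $A(L)=C^*(P(L))[-k]$ and $\bar A(L)=C^*(\partial P(L))[-k]$. By induction, $\bar A(L)$ is naturally an $\cE$-algebra. If $L$ is thin, then $A(L)$ has the standard structure and $A(L)\to\bar A(L)$ is a map of algebras.

For $s\in L(U)$, let $T_s\subset T(L)$ be the ideal whose factor at $W$ is $\bZ e^*_{s|_W}$ if $W\subset U$, and is all of $N^*(S_{L(W)})$ otherwise. These ideals have two properties.
\begin{enumerate}
\item[(i)] If $s'$ is a restriction of $s$, then $T_s\subset T_{s'}$.
\item[(ii)] If $s_1,\dots,s_r$ generate a pattern that is not thin, then $\bigcap_iT_{s_i}=0$.
\end{enumerate}
Indeed, in (ii) two of the $s_i$ have different restrictions to some $W$, so their ideals are spanned by disjoint subsets of the basis. By (i),
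\[
Z(L)=\bigoplus_{s\in L}T_s\otimes s^*
\]
is a subcomplex of $T(L)\otimes A(L)$.

\begin{proposition}\label{prop:Z}
The complex $Z(L)$ is naturally an $\cE$-algebra. The map $\iota\colon Z(L)\to T(L)\otimes\bar A(L)$ is a map of algebras, and so is the inclusion in $T(L)\otimes A(L)$ when $L$ is thin. The map
\[
f=\textstyle\int\otimes\,1\colon Z(L)\longrightarrow T_0\otimes A(L)
\]
is a chain homotopy equivalence, with inverse and homotopies natural in $L$.
\end{proposition}
\begin{proof}
Let $\theta\in\cE(r)$ and $v_i\in T_{s_i}$. If the $s_i$ generate a thin pattern $L'$, define
\begin{equation}\label{eq:Z}
\theta(v_1\otimes s_1^*,\dots,v_r\otimes s_r^*)=\sum\pm\,\theta'(v_1,\dots,v_r)\otimes\theta''(s_1^*,\dots,s_r^*),
\end{equation}
computed in the algebra $T(L)\otimes A(L')$. Otherwise define the value to be zero. In \eqref{eq:Z}, the first factor lies in every $T_{s_i}$ and the second involves only restrictions of the $s_i$. So the value lies in $Z(L)$, by (i).

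To check the axioms, we embed $Z(L)$ in an algebra. Let $z=(z_W)$ be a choice of one edge in each circle. Let $T^z$ be the tensor product of the cochains on the pointed simplicial subsets generated by these edges. The restrictions $\rho_z\colon T(L)\to T^z$ are maps of algebras, and they are jointly injective. The elements $s\in L(U)$ with $e_{s|_W}=z_W$ for all nonempty $W\subset U$ form, as $U$ varies, a thin subpattern $L_z$. If $s\notin L_z$, then $\rho_z(T_s)=0$. We obtain an injective chain map
\[
Z(L)\longrightarrow\prod_zT^z\otimes A(L_z).
\]
It commutes with the operations. Indeed, if all the $s_i$ lie in $L_z$, this follows in the factor $z$ from the naturality of the standard action. If some $s_i$ does not, both sides vanish in that factor. So $Z(L)$ is an algebra.

Naturality and the assertion for thin $L$ are immediate from \eqref{eq:Z}. The map $\iota$ respects \eqref{eq:Z} because $A(L')\to\bar A(L')\to\bar A(L)$ are maps of algebras. It respects the remaining, zero, values by (ii).

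Finally, the restriction of $\int$ to $T_s$ is a tensor product of isomorphisms and of retractions with naturally contractible kernel. So, if we ignore the differential of $A(L)$, the cone of $f$ has a natural contraction $h$ that preserves the summand of each $s$. For the full differential, $dh+hd=1+\nu$, where $\nu$ sends the summand of $s$ to those of its proper restrictions. Thus $\nu$ is a nilpotent chain map, and $h(1+\nu)^{-1}$ is a natural contraction of the cone.
\end{proof}

\subsection{Removing the subdivision}
Write $A'(L)=T_0\otimes A(L)=C^*(P(L))[-k-c]$. Let $\pi\colon A'(L)\to T_0\otimes\bar A(L)$ be the restriction. Its kernel $O=T_0\otimes\bZ o^*$ does not depend on $L$, and it is a natural summand of the graded group $A'(L)$. For a functor $M$ from patterns to complexes, let $\Nat(M)$ be the complex of natural graded maps $M\to O$ that vanish on thin patterns.

\begin{lemma}\label{lem:ext}
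Let $M$ be $A'^{\otimes r}$ or $Z^{\otimes r}$. Every natural graded map $M\to O$ defined on thin patterns extends to all patterns. The complex $\Nat(M)$ is finitely generated and free over $\bZ$.
\end{lemma}
\begin{proof}
The group $M(L)$ has a basis of tensors in the symbols $e_0^*,e_g^*,h_g,s^*$, and this basis is preserved by embeddings. Each basis element comes from a smallest subpattern, its support, which is generated by the $g$ and $s$ that it involves. A natural map is therefore an arbitrary integer-valued function on the isomorphism classes of pairs formed by a pattern and a basis element supported on the whole pattern. There are finitely many classes, because a support has at most $r(c+1)$ generators. Extend by zero on the classes that are not thin. These classes also index a basis of $\Nat(M)$.
\end{proof}

\begin{proposition}\label{prop:transfer}
There are natural $\cW$-algebra structures on the complexes $A'(L)$ such that $\pi$ is a map of algebras, the structure is standard for thin $L$, and the binary operations reduce modulo $2$ to those given by the products $\smile_i$.
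\end{proposition}
\begin{proof}
We construct the structure $Q$ together with a natural $\infty$-morphism $F$ from $Z(L)$ to $A'(L)$ with $F_1=f$. We impose two conditions.
\begin{enumerate}
\item[(a)] For thin $L$, the structure $Q$ is that of $T_0\otimes A(L)$, and $F$ is the restriction to $Z(L)$ of the map $\Theta$ for $B=A(L)$.
\item[(b)] For all $L$, we have $\pi Q_r=\bar Q_r\pi^{\otimes r}$ and $\pi F_r=\Theta_r\iota^{\otimes r}$. Here $\bar Q$ is the structure of $T_0\otimes\bar A(L)$, and $\Theta$ is taken for $B=\bar A(L)$.
\end{enumerate}
For thin $L$, condition (a) implies (b), because $\Theta$ is natural in $B$.

Suppose that the components of arity less than $r$ have been constructed, with vanishing errors. Condition (b) prescribes $Q_r$ and $F_r$ except for their components in $O$. Condition (a) prescribes those components on thin patterns. Apply Lemma~\ref{lem:ext} to each element of a $\bZ[\Sigma_r]$-basis of $\cC(r)$. This gives natural $Q_r,F_r$ satisfying both conditions.

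By (a), the errors $a_r,b_r$ vanish on thin patterns. By (b), they are killed by $\pi$. So Lemma~\ref{lem:obs} makes $(a_r,b_r)$ a cycle in the cone of
\begin{equation}\label{eq:cone}
\Hom_{\Sigma_r}\bigl(\cC(r),\Nat(A'^{\otimes r})\bigr)\longrightarrow\Hom_{\Sigma_r}\bigl(\cC(r),\Nat(Z^{\otimes r})\bigr).
\end{equation}
Since $f^{\otimes r}$ is a natural homotopy equivalence, it induces a quasi-isomorphism on $\Nat$. Hence this cone is acyclic. Choose $(q,g)$ in it with $\mathsf D(q,g)=-(a_r,b_r)$, and add it to $(Q_r,F_r)$. This removes the errors and preserves (a) and (b). In particular, \emph{every} partial solution can be continued.

It remains to choose the right solution in arity $2$. Put $k'=k+c=2^{n+2}-1$, so that $k'\ge n+3$. The component $Q_2$ is an action $\phi$ of $\cW(2)=\cE(2)$ on $A'(L)$. On $P(L)$, the products $\smile_i$ vanish for $i<-n-2$ by degree reasons. So they define an action $\phi'$ of $\cE(2)$ on $A'(L)\otimes\bF_2$. Modulo $2$, the two actions agree after $\pi$ by the induction hypothesis, and they agree on thin patterns by Lemma~\ref{lem:thin}. Their difference is thus an equivariant chain map
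\[
\phi-\phi'\colon\cE(2)\longrightarrow H:=\Nat(A'^{\otimes2})\otimes\bF_2 .
\]

A basis of $H$ is indexed by the isomorphism classes of triples $(L,s,s')$, where $L$ is generated by $s,s'$ and is not thin. Then $s\ne s'$. Since patterns have no nontrivial automorphisms, $\Sigma_2$ permutes this basis freely. So $H$ is a bounded complex of free, hence injective, $\bF_2[\Sigma_2]$-modules. It follows that $\Hom_{\Sigma_2}(\cE(2),H)$ is quasi-isomorphic to $H^{\Sigma_2}$.

The complex $A'^{\otimes2}$ lies in cochain degrees at least $2k'-2$, and $O$ lies in degree $n+k'$. So $H$ lies in homological degrees at least $k'-n-2\ge1$. Therefore $\phi-\phi'=\partial\eta$ for some equivariant $\eta$. As $\cE(2)$ is free, $\eta$ lifts to an equivariant map $\tilde\eta$ with values in $\Nat(A'^{\otimes2})$. Add the cycle $\mathsf D(\tilde\eta,0)$ to $(Q_2,F_2)$. The errors remain zero, (a) and (b) still hold, and now $\phi\equiv\phi'$ modulo $2$. We continue the induction from this solution.
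\end{proof}

\subsection{End of the induction}\label{ss:end}
By Propositions~\ref{prop:strict} and~\ref{prop:transfer}, the complex $A'(L)[-1]=C^*(P(L))[-2^{n+2}]$ is naturally an $\cE$-algebra. It is standard for thin $L$, and it maps as an algebra to $\Omega^{c+1}\bar A(L)$. Since $\tau=\sigma$ in arity $2$, the operations $\vartheta_i$ still reduce to $\smile_i$.

Lemma~\ref{lem:glue} extends this action to all objects of dimension at most $n$. The maps $\chi_x^*$ are jointly injective, and both the standard action and the products $\smile_i$ are natural. So the two required agreements pass from patterns to all objects. This proves Theorem~\ref{thm:main}.

The construction is effective. Each value of $\tau$ is found by solving a finite system of linear equations. Each value of $\Theta_r$ is found from an explicit contraction, by recursion on the degree in $\cC(r)$. By Lemma~\ref{lem:ext}, the complexes in \eqref{eq:cone} are finitely generated in each degree, so finding $(q,g)$ or $\eta$ is again a finite linear problem. We have shown that each system is solvable whichever solutions were chosen before. Fixing a rule for choosing solutions gives a finite algorithm for every coefficient in \eqref{eq:formula}, starting from the image of $\theta$ in $\sS^{-2^{n+2}}\cE$. This completes the proof of Theorem~\ref{thm:A}.

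\section{Realisation spectra}\label{sec:real}

\subsection{Exact functors}
Let $\mathbf O$ be the category of objects with finitely many simplices. Let $\mathbf P$ be its full subcategory on $\emptyset$ and the objects $P(L)$, and let $\mathbf P_0\subset\mathbf P$ consist of the thin ones. A functor $\Phi$ from $\mathbf O$ to a stable $\infty$-category is \emph{exact} if $\Phi(\emptyset)=0$ and it sends each sequence $X'\to X\to X/X'$ to a cofibre sequence.

\begin{proposition}\label{prop:rigid}
Let $\Phi,\Psi\colon\mathbf O\to\cD$ be exact. Every equivalence between their restrictions to $\mathbf P_0$ extends to an equivalence $\Phi\simeq\Psi$.
\end{proposition}
\begin{proof}
Passing to an Ind-completion, we may assume that $\cD$ has all small limits and colimits. It suffices to show that an exact functor is the left Kan extension of its restriction to $\mathbf P$, and that this restriction is the right Kan extension from $\mathbf P_0$.

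The value at $X$ of the left Kan extension is the colimit of $\Phi|_{\mathbf P}$ weighted by the presheaf $\Hom(-,X)|_{\mathbf P}$. Weighted colimits preserve homotopy pushouts of weights. Let $x$ be a simplex of maximal dimension in $X$, and consider the square
\[
\begin{matrix}
\partial P(L_x)&\longrightarrow&X\smallsetminus\{x\}\\
\downarrow&&\downarrow\\
P(L_x)&\longrightarrow&X.
\end{matrix}
\]
Apply $\Hom(P(L),-)$. By Lemma~\ref{lem:maps}, both vertical maps become injections whose complement is the set of embeddings $L_x\to L$. So the weights form a homotopy pushout, and the Kan extension sends the square to a pushout. So does $\Phi$, because the vertical quotients are isomorphic. The counit is an equivalence at $\emptyset$ and at $P(L_x)$. By induction on the dimension, and then on the number of top simplices, it is an equivalence at $X$.

The value at $P(L)$ of the right Kan extension is the limit weighted by $\Hom(P(L),-)|_{\mathbf P_0}$. Suppose that $L$ is not thin, and choose $s_1\ne s_2$ in some $L(U)$. Let $L_i$ be the proper subpattern of elements that do not restrict to $s_i$. Then $L=L_1\cup L_2$, and every thin subpattern lies in $L_1$ or in $L_2$. Consider the square
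\[
\begin{matrix}
P(L)&\longrightarrow&P(L_1)\\
\downarrow&&\downarrow\\
P(L_2)&\longrightarrow&P(L_1\cap L_2).
\end{matrix}
\]
By Lemma~\ref{lem:maps}, its weights form a pushout of injections. So the Kan extension sends it to a pullback. So does $\Phi$, because both horizontal maps are quotients by the same subobject $L\smallsetminus L_1=L_2\smallsetminus L_1$. Induction on the size of $L$ shows that the unit is an equivalence.
\end{proof}

\subsection{Two exact functors}
Let $\mathbf K(S)$ be the $K$-theory spectrum of finite sets over a finite set $S$. This is the functor on the Burnside category used in \cite{LLS}. It preserves finite coproducts, and on pointed sets it is $\Sigma^\infty$, by the Barratt--Priddy--Quillen theorem. The \emph{realisation} of a finite object is
\[
|X|=\operatorname{fib}\Bigl(\colim_{[n]\in\Delta_{\mathrm{inj}}^{\op}}\mathbf K(X_n)\longrightarrow\mathbf K(X_{-1})\Bigr).
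\]
The functor $|\cdot|$ is exact, because $X'\to X\to X/X'$ gives a split cofibre sequence in each dimension. For thin $X$ we have, naturally,
\begin{equation}\label{eq:realthin}
|X|\simeq\Sigma^{-1}\Sigma^\infty(\Sigma X).
\end{equation}
In particular an object with one simplex realises to a sphere, so every $|X|$ is a finite spectrum.

Let $\Alg_R$ be the $\infty$-category of $\cE$-algebras over $R$, with quasi-isomorphisms inverted. It comes from a model category whose fibrations are the surjections \cite[\S3.1]{BF}. It is pointed, and short exact sequences are fibre sequences. In the natural short exact sequence
\[
N^*(S^1)\otimes A\longrightarrow N^*(\Delta^1)\otimes A\longrightarrow A
\]
the middle term is acyclic, so $\Omega$ is the loop functor. Define
\[
\cA_R=\colim\bigl(\Alg_R\xrightarrow{\ \Omega\ }\Alg_R\xrightarrow{\ \Omega\ }\cdots\bigr).
\]
This is the dual Spanier--Whitehead construction. It is stable, and the functor from each stage preserves finite limits \cite[\S C.1.1]{SAG}. An algebra $A$ of level $k$ defines the object $A[-k]$ at stage $k$, and this does not change when $k$ is increased. Two algebras of finite level are equivalent in $\cA_R$ exactly when they are stably quasi-isomorphic.

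By Theorem~\ref{thm:A}(1) and (4), we obtain a functor $C^*(-;R)\colon\mathbf O\to\cA_R^{\op}$. It is exact, since subobjects give short exact sequences of algebras. On the other hand, $N^*(-;R)$ sends finite colimits of pointed spaces to limits. So it extends to an exact contravariant functor $\mathbf N^*(-;R)$ from finite spectra to $\cA_R$. Its value at $\Sigma^{-k}\Sigma^\infty M$ is $N^*(M;R)$ at stage $k$.

\subsection{Proof of Theorem~\ref{thm:B}}
(1) The functors $C^*(X;R)$ and $\mathbf N^*(|X|;R)$ are exact. On thin objects both are $N^*(\Sigma X;R)$ at stage $1$, by Theorem~\ref{thm:A}(3) and \eqref{eq:realthin}. Apply Proposition~\ref{prop:rigid}.

(2) One implication follows from (1). For the other, choose $k$ and simply connected finite complexes $M,M'$ whose suspension spectra are $\Sigma^k|X|$ and $\Sigma^k|Y|$. Suppose that the cochains of $X$ and $Y$ are stably quasi-isomorphic. By (1), after increasing $k$, the $\cE$-algebras $N^*(M)$ and $N^*(M')$ are quasi-isomorphic. Adjoining units gives the same statement for the unreduced cochains. The Main Theorem of \cite{M2} says that nilpotent spaces of finite type whose integral cochains are quasi-isomorphic as $E_\infty$ algebras are weakly equivalent. Hence $M\simeq M'$.

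(3) Take coefficients in $\Fbar$. By \cite{M1}, for a simply connected space $M'$ of finite type, the space of unital $E_\infty$ maps from its cochains to $\Fbar$ is the $p$-completion $M'^\wedge_p$. Equivalently, the natural map
\[
\Map_*(M,M'^\wedge_p)\longrightarrow\Map_{\Alg_{\Fbar}}\bigl(N^*(M';\Fbar),N^*(M;\Fbar)\bigr)
\]
is an equivalence for $M=S^0$. Both sides send finite colimits in $M$ to limits, so it is an equivalence for every finite $M$. Choose $M,M'$ as in (2). By (1), the group in question is $\colim_j[\Sigma^jM,(\Sigma^jM')^\wedge_p]$. By the Freudenthal theorem, this is the $p$-completion of the finitely generated group $[\,|X|,|Y|\,]$.\qed

\begin{remark}
Part (1) uses only naturality, finite level and agreement on thin objects. So any two actions with these properties are naturally equivalent on finite objects. Moreover, $|X|$ is independent of the order and functorial for all maps, free or not. The same therefore holds for $C^*(X;R)$ as an object of $\cA_R$.

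On cohomology, the equivalence in (1) is the cellular identification up to one unit of $R$. Indeed, it respects the skeletal filtration, so it induces a natural automorphism of the cellular cochain complex. Naturality forces this automorphism to be a scalar in each degree, and compatibility with $d$ forces these scalars to agree. In particular, all the squares of \cite{CM} are the Steenrod squares of $|X|$. For the second square of a cube, this is the theorem of \cite{R}.
\end{remark}

\section{Cubes and Khovanov homology}\label{sec:kh}

Let $F$ be a contravariant functor from the poset of subsets of $\{1,\dots,\ell\}$ to the Burnside category of finite sets. The object $\Lambda F$ of \cite{CM} has $(\Lambda F)_n=\coprod_{|V|=n+1}F(V)$. The realisation $|F|$ of \cite{LLS} is the total cofibre of $\mathbf KF$, that is, the cofibre of
\[
\colim_{V\ne\emptyset}\mathbf KF(V)\longrightarrow\mathbf KF(\emptyset).
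\]
Every face of $[\,|V|-1\,]$ comes from a unique subset of $V$. So left Kan extension along $V\mapsto[\,|V|-1\,]$ is computed by coproducts over fibres. The functor $\mathbf K$ preserves these coproducts, and left Kan extension preserves colimits. Hence $|F|\simeq\Sigma|\Lambda F|$.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Suppose that $D$ has $\ell$ crossings, of which $n_-$ are negative. Choose an order on $X=\Lambda\cF_D^j$. By \cite{LLS}, we have $\cX^j(D)\simeq\Sigma^{-n_-}|\cF^j_D|\simeq\Sigma^{1-n_-}|X|$, and the Khovanov complex is $C^*(X)[n_--1]$.

For $k=2^{\ell+1}$, the complex $C^*(X)[-k]$ is an $\cE$-algebra. This is an action of level $k+n_--1$ on the Khovanov complex. By Theorem~\ref{thm:B}(1), the corresponding object of $\cA_\bZ$ is
\[
\Omega^{1-n_-}\mathbf N^*(|X|;\bZ)\simeq\mathbf N^*(\cX^j(D);\bZ).
\]
Invariance follows from that of $\cX^j(D)$ \cite{LS}. The last assertion follows from the argument for Theorem~\ref{thm:B}(2), which applies to any two finite spectra.
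\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:order}
Let $L$ be the $0$-pattern with $L(\{0\})=\{y<y'\}$, and work modulo $2$. Then $dy^*=dy'^*=o^*$. Naturality and \eqref{eq:thin} force
\[
y^*\smile_{-1}y'^*=0,\qquad y^*\smile_{-1}o^*=o^*,\qquad o^*\smile_{-1}y'^*=0.
\]
So \eqref{eq:cup} gives $y^*\smile_{-2}y'^*+y'^*\smile_{-2}y^*=o^*$. The exchange of $y$ and $y'$ therefore cannot preserve the products, although it trivially preserves the order among faces with a given target.
\end{example}

\begin{example}
Triangulate the cone of $\eta^2\colon S^{m+2}\to S^m$ and the wedge $S^m\vee S^{m+3}$, with $m$ large, and augment them by a point. The resulting objects have the same integral homology and the same Steenrod operations at every prime. Their realisations are different, because $\eta^2$ is stably nontrivial. By Theorem~\ref{thm:B}, their cochain algebras are not stably quasi-isomorphic.
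\end{example}

\begin{example}
No bound on the arity suffices in Theorem~\ref{thm:B}(2). Fix $r_0\ge2$ and a prime $p>r_0$, and let $M$ be a mod $p$ Moore space. Let $X$ and $Y$ be triangulations of
\[
M\wedge\mathbb CP^p\qquad\text{and}\qquad M\wedge(S^2\vee S^4\vee\dots\vee S^{2p}),
\]
augmented by a point. The operation $P^1$ distinguishes their realisations. Their homology groups agree, so there is a quasi-isomorphism of complexes $f\colon C^*(Y)[-k]\to C^*(X)[-k]$. We claim that, for large $k$, it extends to an $\infty$-morphism through arity $r_0$.

By Lemma~\ref{lem:obs}, the obstruction in arity $r\le r_0$ lies in the homology of $\Hom_{\Sigma_r}(\cC(r),H_r)$ in degree $-1$, where
\[
H_r=\Hom\bigl(C^*(Y)[-k]^{\otimes r},C^*(X)[-k]\bigr).
\]
The homology of $H_r$ is $p$-torsion, so we may invert $r!$ in $H_r$. Then $\Hom_{\Sigma_r}$ is a summand of $\Hom_\bZ$. Over $\bZ$, the complex $\cC(r)$ is homotopy equivalent to the arity $r$ part of the bar construction of the commutative operad, which is bounded. The lowest homological degree of $H_r$ tends to infinity with $k$. So all these obstruction groups vanish for large $k$.
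\end{example}

\end{document}
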